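\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\pr}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ph}{\varphi}

\title[Optimal Berry-Esseen bounds for conditioned walks]
{Optimal non-uniform Berry-Esseen bounds for random walks conditioned to stay positive}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $S_n$ be a centred random walk with finite variance and let $\tau_x$ be the first time at which $x+S_n\le0$. We prove a non-uniform bound of Bikelis type for the corrected diffusion approximation of $\pr(x+S_n\ge y,\tau_x>n)$. It holds for all $n$, $x$ and $y$, has an absolute constant and needs no moment beyond the second. When the third moment is finite, it gives an error which is linear in the Lyapunov ratio. This is optimal and was conjectured by Denisov, Tarasov and Wachtel, whose bound is cubic. We also obtain an estimate for lower deviations, and we remove the logarithm from the known rate of convergence for the Doob transform of the walk.
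\end{abstract}

\maketitle

\section{Introduction}
Let $X,X_1,X_2,\ldots$ be independent, identically distributed random variables with $\E X=0$ and $\E X^2=1$. Any other finite variance reduces to this case by scaling, and $\beta_3:=\E|X|^3\in[1,\infty]$ is the Lyapunov ratio. Put $S_0=0$, $S_n=X_1+\ldots+X_n$ and
$$
\tau_x:=\inf\{n\ge1:x+S_n\le0\},\quad x\ge0.
$$
This paper is concerned with the accuracy of the approximation of
$$
F_n(x,y):=\pr(x+S_n\ge y,\tau_x>n)
$$
by the corresponding probability for the Brownian motion,
$$
G_n(x,y):=\Phi\left(\frac{y+x}{\sqrt n}\right)-\Phi\left(\frac{y-x}{\sqrt n}\right).
$$
We write $\ph_t(u)=(2\pi t)^{-1/2}e^{-u^2/2t}$ and
$$
\rho(x):=\E|x+S_{\tau_x}|,\qquad V(x):=\E|S_{\tau_x}|=x+\rho(x).
$$

Denisov, Tarasov and Wachtel~\cite{DTW26}, extending their work~\cite{DTW24} on the case $x=0$, have shown that
\begin{equation}\label{eq:DTW}
\big|F_n(x,y)-G_n(x,y)-2\rho(x)\ph_n(y)\big|\le A\frac{\beta_3^3\,V(x)}{\sqrt n(x+\sqrt n)}
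\end{equation}
with an absolute constant $A$. They conjectured that $\beta_3^3$ can be replaced by $\beta_3$. For lattice walks and for walks with a bounded density they reached $\beta_3^2$, at the price of a factor depending on the local structure of the distribution.

For the walk without killing one knows much more than the Berry-Esseen inequality. Define, for $s>0$,
$$
\beta(s):=\E\big[X^2\min\{|X|,s\}\big],\qquad
\psi(s):=\frac{\beta(s)}{s^3}=\E\min\left\{\frac{X^2}{s^2},\frac{|X|^3}{s^3}\right\}.
$$
The inequality of Bikelis~\cite{Bikelis}, see also Chen and Shao~\cite{CS}, states that there is an absolute constant $C_0$ with
\begin{equation}\label{eq:Bik}
\left|\pr(S_n\le u)-\Phi\left(\frac{u}{\sqrt n}\right)\right|\le C_0\,n\,\psi(\sqrt n+|u|),\quad n\ge1,\ u\in\R.
\end{equation}
The largest value of $n\psi(\sqrt n+|u|)$ is the truncated Lyapunov fraction
$$
L_n:=\frac{b_n}{\sqrt n},\quad\text{where } b_n:=\beta(\sqrt n).
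$$
One always has $L_n\to0$, and $L_n\le\E|X|^{2+\delta}n^{-\delta/2}$ for every $\delta\in(0,1]$.

Our main result says that \eqref{eq:Bik} remains true for the killed walk, with the factor $n$ replaced by the mean number of steps which the walk actually makes. Set $\rho_n(x):=\E[|x+S_{\tau_x}|;\tau_x\le n]$.

\begin{theorem}\label{thm:main}
Assume that $\E X=0$ and $\E X^2=1$. There is an absolute constant $A_1$ such that, for all $n\ge1$ and $x,y\ge0$,
\begin{equation}\label{eq:main1}
\big|F_n(x,y)-G_n(x,y)-2\rho_n(x)\ph_n(x+y)\big|
\le A_1\,\E[\tau_x\wedge n]\,\psi(\sqrt n+|y-x|).
\end{equation}
If $L_n\le1/24$, then also
\begin{equation}\label{eq:main2}
\big|F_n(x,y)-G_n(x,y)-2\rho(x)\ph_n(x+y)\big|
\le A_1\frac{V(x)}{x+\sqrt n}\,n\,\psi(\sqrt n+|y-x|).
\end{equation}
\end{theorem}

The term $2\rho\ph_n(x+y)$ is the first order change of the Brownian probability when the barrier is lowered by $\rho$, in the spirit of Siegmund and Yuh~\cite{SY}. In a uniform bound with three moments it can be exchanged for the correction in \eqref{eq:DTW}. This proves the conjecture.

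\begin{corollary}\label{cor:linear}
There is an absolute constant $A_2$ such that, if $\beta_3<\infty$, then for all $n\ge1$ and $x,y\ge0$,
\begin{equation}\label{eq:linear}
\big|F_n(x,y)-G_n(x,y)-2\rho(x)\ph_n(y)\big|\le A_2\frac{\beta_3\,V(x)}{\sqrt n(x+\sqrt n)}.
\end{equation}
\end{corollary}

We show in Section~\ref{sec:opt} that \eqref{eq:linear} is optimal up to the constant for every $x$, every value of $\beta_3$ and every $n\ge4\beta_3^2$. We also show that the decay in $y$ in \eqref{eq:main1} is optimal, and that the assumption of identical distributions cannot be dropped. We do not compute numerical values of the constants.

Let us turn to conditional probabilities. Put
$$
g_t(x,y):=\int_{-1}^1\ph_t(y+sx)\,ds,\qquad R_n(x,y):=\frac{g_n(x,y)}{g_n(x,0)}.
$$
Since $xg_n(x,y)=G_n(x,y)$, the function $R_n(x,\cdot)$ is the tail at time $n$ of the Brownian motion started at $x$ and conditioned to stay positive up to time $n$. In particular, $R_n(0,y)=e^{-y^2/2n}$.

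\begin{theorem}\label{thm:cond}
Assume that $\E X=0$ and $\E X^2=1$. There is an absolute constant $A_3$ such that, for all $n\ge1$,
\begin{equation}\label{eq:cond1}
\sup_{x,y\ge0}\big|\pr(x+S_n\ge y\,|\,\tau_x>n)-R_n(x,y)\big|\le A_3L_n.
\end{equation}
If $L_n\le1/24$, then for all $x,y\ge0$,
\begin{equation}\label{eq:cond2}
\big|\pr(x+S_n\ge y\,|\,\tau_x>n)-R_n(x,y)\big|
\le A_3\min\left\{1,\frac{y+b_n}{\sqrt n}\right\}n\,\psi(\sqrt n+|y-x|)
\end{equation}
and
\begin{equation}\label{eq:cond3}
\left|\frac{\pr(\tau_x>n)}{V(x)g_n(x,0)}-1\right|\le A_3L_n.
\end{equation}
\end{theorem}

For $n\ge(24\beta_3)^2$ the right hand side of \eqref{eq:cond2} is at most
$$
A_3\frac{\beta_3}{\sqrt n}\cdot\frac{\min\{1,(y+\beta_3)/\sqrt n\}}{(1+|y-x|/\sqrt n)^3},
$$
so the bound improves both for large and for lower deviations. Some condition on $n$ is needed in \eqref{eq:cond2}: take $n=1$, $x=0$ and a two-point distribution whose positive value $y$ is large.

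Nagaev~\cite{Nagaev} and Aleshkyavichene~\cite{Al} bounded $|F_n(x,0)-G_n(x,0)|$ by $C\beta_3^2/\sqrt n$ and $C\beta_3/\sqrt n$ respectively; see Sakhanenko~\cite{Sakh} for more general boundaries. For fixed $x$ these bounds have the order of the probability itself. The approximations by $R_n(x,y)$ and $V(x)g_n(x,0)$ are due to Grama and Xiao~\cite{GX}. Assuming $2+\delta$ moments, they obtained the relative error $O(n^{-\delta/(4(3+\delta))}\log n)$, and $O(n^{-1/4}\log n)$ for $\pr(\tau_x>n)$ when $\delta\ge1$. Theorem~\ref{thm:cond} gives $O(n^{-\delta/2})$ for $\delta\le1$, uniformly in $x$. For $x=0$ this rate was stated without proof in~\cite{DTW24}. Tarasov~\cite{Tar} has recently derived expansions of local probabilities for integer-valued walks, with remainders that depend on the distribution in an unspecified way.

Finally, the function $V$ is harmonic for the killed walk. The walk conditioned to stay positive at all times is its Doob transform,
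$$
\pr^{(h)}(x+S_n\in B):=\frac{1}{V(x)}\E[V(x+S_n);x+S_n\in B,\tau_x>n].
$$
For $x=0$, Hong and Sun~\cite{HS} found a rate of convergence of this law to that of the three-dimensional Bessel process. In~\cite{DTW24} the rate was improved to $\beta_3^3n^{-1/2}\log n$, and it was conjectured that the logarithm is superfluous. This conjecture is true as well.

\begin{corollary}\label{cor:h}
Let $Y^x$ be the three-dimensional Bessel process started at $x$. There is an absolute constant $A_4$ such that, for all $n\ge1$,
$$
\sup_{x,y\ge0}\big|\pr^{(h)}(x+S_n\ge y)-\pr(Y^x_n\ge y)\big|\le A_4L_n\le A_4\frac{\beta_3}{\sqrt n}.
$$
\end{corollary}

From~\cite{DTW24,DTW26} we take the reflection identity \eqref{eq:refl} and the use of time reversal. Those papers go on to estimate $\pr(\tau_x=k)$ for each $k$, and this produces the extra powers of $\beta_3$. We avoid such estimates. Instead, Lemma~\ref{lem:key} compares the whole error in the reflection identity with the probability that the \emph{unkilled} walk is near zero at time $n$. The correction term is then obtained by Lindeberg's replacement method on the first half of the time interval. The only quantitative limit theorem we use is \eqref{eq:Bik}.

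\section{Preliminary estimates}
The letters $C$ and $c$, and the constants implied by $O(\cdot)$, are positive and absolute. Given $n\ge1$ and $x,y\ge0$, we abbreviate
\begin{gather*}
Z_k=x+S_k,\qquad \tau=\tau_x,\qquad \chi=|Z_\tau|,\qquad p_k=\pr(\tau>k),\\
T=\E[\tau\wedge n]=\sum_{k=0}^{n-1}p_k,\qquad b=b_n,\qquad d=\sqrt n+x,\qquad r=\sqrt n+|y-x|.
\end{gather*}
Note that $kp_k\le T$ for $k\le n$. By optional stopping,
$$
V_n(x):=\E[Z_n;\tau>n]=x+\rho_n(x)\quad\text{and}\quad \E S_{\tau\wedge n}^2=T.
$$

The following facts are used without further mention. The function $\beta(s)$ is non-decreasing, while $\beta(s)/s\le1$ and $\psi(s)$ are non-increasing. Hence $\psi(s/K)\le K^3\psi(s)$ for $K\ge1$, and
$$
b/s^3\le\psi(s)\le L_n/s^2\quad\text{for } s\ge\sqrt n.
$$
Moreover, $\pr(|X|>s)\le\psi(s)$ and $\E[X^2;|X|>s]\le\beta(s)/s$. For $s\ge1$ we have $\beta(s)\ge\frac12\E[X^2;|X|\ge\frac12]\ge\frac38$. Lastly, for $t\in[n/3,n]$ and $0\le i\le3$,
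\begin{equation}\label{eq:gauss}
|\ph_t^{(i)}(u)|\le Cn^{-(i+1)/2}\left(1+|u|/\sqrt n\right)^{-5},\quad u\in\R.
\end{equation}

We begin with the time spent near the boundary,
$$
N_n(a):=\sum_{k=0}^{n-1}\pr(Z_k\le a,\tau>k).
$$

\begin{lemma}\label{lem:green}
If $a>0$ and $\beta(a)\le a/2$, then $N_n(a)\le8a\min\{x,a\}+12a\rho_n(x)$.
\end{lemma}
\begin{proof}
Define a concave function $f$ by $f(0)=0$ and $f'(z)=\min\{3a,(2a-z)^+\}$. The variable $f(z)+f'(z)X-f(z+X)$ is non-negative, and it equals $X^2/2$ when $z\in[0,a]$ and $|X|\le a$. Since $\E[X^2;|X|\le a]\ge1/2$, we get
$$
f(z)-\E f(z+X)\ge\tfrac14\mathbf 1\{0\le z\le a\}.
$$
Summation along the path gives $\frac14N_n(a)\le f(x)-\E f(Z_{\tau\wedge n})$. It remains to note that $0\le f(z)\le2a\min\{z,a\}$ for $z\ge0$ and $f(z)\ge-3a|z|$ for $z\le0$.
\end{proof}

On the event $\{\tau=k+1\}$ both $Z_k$ and $\chi$ are at most $|X_{k+1}|$. So, for $h>0$ and non-negative non-decreasing functions $w_k$,
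\begin{equation}\label{eq:last}
\E[w_{\tau-1}(\chi);\chi>h,\tau\le n]
\le\int_{(h,\infty)}\sum_{k=0}^{n-1}w_k(a)\pr(Z_k\le a,\tau>k)\,\pr(|X|\in da).
\end{equation}
This yields a truncated version of Mogulskii's inequality $\rho(x)\le3\beta_3$ from~\cite{Mog}.

\begin{lemma}\label{lem:over}
For all $n$ and $x$ one has $\rho_n(x)\le64b$. In particular, $\rho(x)\le64\beta_3$. If $L_n\le1/24$, then
\begin{equation}\label{eq:rho}
\rho(x)\le64b\,(1+x/\sqrt n).
\end{equation}
\end{lemma}
\begin{proof}
Let $h=24b$. For every $m\ge1$ the number $\rho_m(x)\le m\E|X|$ is finite, and \eqref{eq:last} gives
\begin{equation}\label{eq:rhom}
\rho_m(x)\le h+\E\big[|X|N_m(|X|);|X|>h\big].
\end{equation}
First take $m=n$. For $h<a\le\sqrt n$ we have $\beta(a)\le b\le a/24$, so Lemma~\ref{lem:green} gives $aN_n(a)\le8a^3+12a^2\rho_n(x)$. For $a>\sqrt n$ we have $aN_n(a)\le an\le a^2\sqrt n$. As $\E[X^2;h<|X|\le\sqrt n]\le b/h$, we obtain
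$$
\rho_n(x)\le h+8b+\tfrac12\rho_n(x).
$$
This is the first claim, and the second follows on letting $n\to\infty$.

If $L_n\le1/24$, then $h\le\sqrt n$ and $\beta(a)/a\le\beta(h)/h\le1/24$ for all $a\ge h$. Lemma~\ref{lem:green} now applies on the whole range in \eqref{eq:rhom}, and
$$
\rho_m(x)\le h+8\beta(x)+\tfrac12\rho_m(x).
$$
Letting $m\to\infty$ and using $\beta(x)\le b\max\{1,x/\sqrt n\}$, we get \eqref{eq:rho}.
\end{proof}

By the Markov property at time $k\le n$, the lemma implies that
\begin{equation}\label{eq:late}
\E[\chi;k<\tau\le n]\le64b\,p_k.
\end{equation}

\begin{lemma}\label{lem:T}
For all $n$ and $x$,
\begin{equation}\label{eq:Tlow}
V_n(x)\le d\sqrt{p_nT/n}\le dT/n,\qquad T\ge\tfrac12\sqrt n\min\{x,\sqrt n\}.
\end{equation}
If $a\ge\sqrt n$ and $\beta(a)\le a/2$, then
\begin{equation}\label{eq:Tup}
T\le14a\sqrt n\,V_n(x)/d.
\end{equation}
If $L_n\le1/2$, then
\begin{equation}\label{eq:Tp}
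T/n\le14V_n(x)/d\quad\text{and}\quad T/n\le196p_n.
\end{equation}
\end{lemma}
\begin{proof}
By the Cauchy-Schwarz inequality,
$$
V_n(x)=xp_n+\E[S_{\tau\wedge n};\tau>n]\le xp_n+\sqrt{Tp_n}.
$$
Together with $p_n\le T/n$ and $V_n(x)\ge x$, this proves \eqref{eq:Tlow}.

For $k\le n$ we have $\pr(Z_k>a,\tau>k)\le V_k(x)/a\le V_n(x)/a$. Lemma~\ref{lem:green} therefore gives $T\le12aV_n(x)+nV_n(x)/a\le13aV_n(x)$. Also $xT\le nV_n(x)\le a\sqrt nV_n(x)$. These two bounds give \eqref{eq:Tup}.

The choice $a=\sqrt n$ gives the first bound in \eqref{eq:Tp}. Combining it with \eqref{eq:Tlow}, we get $T/n\le14\sqrt{p_nT/n}$, which is the second.
\end{proof}

The next lemma lets us average non-uniform bounds over the position of the killed walk. Its proof uses the familiar two-step argument of Hoffmann-J{\o}rgensen; a related argument appears in~\cite{DTW26}.

\begin{lemma}\label{lem:avg}
For all $0\le k\le n$,
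$$
\E\big[\psi(\sqrt n+|y-Z_k|);\tau>k\big]\le C\left(p_k+T/n\right)\psi(r).
$$
\end{lemma}
\begin{proof}
If $|S_k|<r/2$, then $\sqrt n+|y-Z_k|\ge r/2$. So this event contributes at most $8p_k\psi(r)$.

Let $t=r/6$ and $\nu=\inf\{j:|S_j|\ge t\}$. Doob's inequality gives $\pr(\nu\le\tau\wedge n)\le T/t^2$. On $\{|S_k|\ge3t,\tau>k\}$ there are two possibilities. Either $|X_j|>t$ for some $j\le\tau\wedge n$, or $\nu\le\tau\wedge k$ and $|S_k-S_\nu|\ge t$. By the strong Markov property and Chebyshev's inequality,
$$
\pr(|S_k|\ge r/2,\tau>k)\le T\,\pr(|X|>t)+\frac{T}{t^2}\cdot\frac n{t^2}\le CT\left(\psi(r)+\frac n{r^4}\right).
$$
On this event we bound the integrand by $\psi(\sqrt n)=bn^{-3/2}$. The claim follows because $\psi(\sqrt n)\le1/n$ and $\psi(\sqrt n)n/r^4\le b/(nr^3)\le\psi(r)/n$.
\end{proof}

We come to the central estimate. Put $\kappa_j(a)=\min\{1,a/\sqrt j\}$ for $j\ge1$ and $\kappa_0(a)=1$.

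\begin{lemma}\label{lem:key}
For all $n\ge1$ and $x\ge0$,
$$
\E[\kappa_{n-\tau}(b+\chi);\tau\le n]\le Cn\psi(d).
$$
\end{lemma}
\begin{proof}
Let $K=\max\{3,50C_0\}$ and $h=Kb$, so that $h\ge1$. By \eqref{eq:Bik}, for $1\le j\le n$ the probability that $S_j$ lies in a given interval differs from its Gaussian value by at most $2C_0b/\sqrt j\le0.04h/\sqrt j$. We need three bounds for the unkilled walk.

First,
\begin{equation}\label{eq:low1}
\pr(|S_j|\le2a)\ge\tfrac16\kappa_j(a),\quad a\ge h,\ 0\le j\le n.
\end{equation}
For $j\le a^2$ this follows from Chebyshev's inequality. For $j>a^2$ the probability is at least $(4\ph_1(2)-0.04)a/\sqrt j\ge a/(6\sqrt j)$.

Second, if $a\ge h$ and $m=\lceil a^2\rceil\le n$, then $a/\sqrt m\in[2^{-1/2},1]$ and
\begin{equation}\label{eq:low2}
\pr(-2a\le S_m\le-a)\ge\Phi(\sqrt2)-\Phi(1)-0.04\ge0.03.
\end{equation}

Third, if $a\le d/2$ and $|u+x|\le a$, then $\sqrt n+|u|\ge d/2$. Hence \eqref{eq:Bik} and \eqref{eq:gauss} give
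\begin{equation}\label{eq:up}
\pr(|Z_n|\le a)\le Cn\left(\psi(d)+a/d^3\right),\quad a\le d/2.
\end{equation}

Since $b+\chi\le2\max\{h,\chi\}$, it suffices to bound
$$
E_1=\E[\kappa_{n-\tau}(h);\chi\le h,\tau\le n]\quad\text{and}\quad
E_2=\E[\kappa_{n-\tau}(\chi);\chi>h,\tau\le n].
$$
The strong Markov property at $\tau$ and \eqref{eq:low1} give $E_1\le6\pr(|Z_n|\le3h)$. If $3h\le d/2$, this is at most $Cn\psi(d)$ by \eqref{eq:up}. Otherwise $d<6Kb$ and $n\psi(d)\ge nb/d^3\ge cn/b^2\ge c$, so the same bound is trivial.

By \eqref{eq:last}, $E_2\le\E[M(|X|);|X|>h]$, where
$$
M(a):=\sum_{k=0}^{n-1}\kappa_{n-k-1}(a)\,\pr(Z_k\le a,\tau>k).
$$
We claim that
\begin{equation}\label{eq:M}
M(a)\le Ca^2\,\pr(|Z_n|\le4a),\quad a\ge h.
\end{equation}
Let $m=\lceil a^2\rceil\le2a^2$. For $0\le k\le n-m$ consider the events
$$
D_k=\{\tau>k,\ Z_k\le a,\ -2a\le S_{k+m}-S_k\le-a,\ |S_n-S_{k+m}|\le2a\}.
$$
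By independence, \eqref{eq:low1} and \eqref{eq:low2},
$$
\pr(D_k)\ge c\,\kappa_{n-k-1}(a)\,\pr(Z_k\le a,\tau>k).
$$
On $D_k$ we have $Z_{k+m}\in[-2a,0]$, and so $k<\tau\le k+m$ and $|Z_n|\le4a$. Thus at most $m$ of these events occur simultaneously, and $\sum_k\pr(D_k)\le m\pr(|Z_n|\le4a)$. There are fewer than $m$ indices with $n-m<k<n$. For each of them $n-k\le a^2$, and \eqref{eq:low1} gives $\pr(Z_k\le a,\tau>k)\le6\pr(|Z_n|\le3a)$. This proves \eqref{eq:M}.

We use \eqref{eq:M} and \eqref{eq:up} for $a\le d/8$, and the bound $M(a)\le n$ for $a>d/8$. The result is
$$
E_2\le Cn\psi(d)\E X^2+C\frac n{d^3}\E[|X|^3;|X|\le d]+n\pr(|X|>d/8)\le Cn\psi(d).
$$
The lemma is proved.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
We first prove a bound without the correction term. It has the right order when $x\ge\sqrt n$.

\begin{lemma}\label{lem:rough}
For all $n\ge1$ and $x,y\ge0$,
$$
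|F_n(x,y)-G_n(x,y)|\le Cn\psi(r).
$$
\end{lemma}
\begin{proof}
Set $u_j(z)=\pr(z+S_j\ge y)-\pr(z+S_j\le-y)$ for $z\in\R$. We split $u_n(x)=\E u_0(Z_n)$ according to whether $\tau>n$ and use the strong Markov property. This gives the reflection identity
\begin{equation}\label{eq:refl}
F_n(x,y)=u_n(x)-\E[u_{n-\tau}(-\chi);\tau\le n].
\end{equation}
The Gaussian analogue of $u_j(z)$ is $G_j(z,y)$, which is an odd function of $z\in\R$. By \eqref{eq:Bik},
\begin{equation}\label{eq:uG}
|u_j(z)-G_j(z,y)|\le2C_0j\,\psi\big(\sqrt j+\big|y-|z|\big|\big),\quad j\ge1.
\end{equation}
In particular, $|u_n(x)-G_n(x,y)|\le2C_0n\psi(r)$. It remains to estimate
$$
W:=\E[|u_{n-\tau}(-\chi)|;\tau\le n].
$$

Suppose that $y<d$, so that $r\le2d$. We have $|u_j|\le1$ and $|G_j(-w,y)|\le w/\sqrt j$ for $w\ge0$. So \eqref{eq:uG} gives $|u_j(-w)|\le C\kappa_j(b+w)$ for $0\le j\le n$. By Lemma~\ref{lem:key}, $W\le Cn\psi(d)\le Cn\psi(r)$.

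Suppose now that $y\ge d$, so that $r\le2y$. Since $\chi\le|X_\tau|$,
$$
\pr(\chi>y/2,\tau\le n)\le n\pr(|X|>y/2)\le8n\psi(y).
$$
For $0\le w\le y/2$ we have $u_0(-w)=0$ and, for $1\le j\le n$,
$$
|u_j(-w)|\le2C_0n\psi(y/2)+2w\ph_j(y/2)\le Cn\psi(y)+Cnw/y^3.
$$
By Lemma~\ref{lem:over}, $W\le Cn\psi(y)+Cnb/y^3\le Cn\psi(y)\le Cn\psi(r)$.
\end{proof}

We now prove \eqref{eq:main1}. If $x>\sqrt n$ or $n=1$, then $T\ge n/2$; for $x>\sqrt n$ this is \eqref{eq:Tlow}. Moreover, $\rho_n(x)\ph_n(x+y)\le Cbn/r^3\le Cn\psi(r)$. In these cases \eqref{eq:main1} follows from Lemma~\ref{lem:rough}.

Assume from now on that $x\le\sqrt n$ and $n\ge2$. Put $l=\lfloor n/2\rfloor$, $m=n-l$ and $v_t(z)=G_t(z,y)$. Then $l\ge n/3$, and so $p_l\le3T/n$. By the Markov property, $F_n(x,y)=\E[F_m(Z_l,y);\tau>l]$. Applying Lemma~\ref{lem:rough} to $F_m$ and then Lemma~\ref{lem:avg}, we obtain
\begin{equation}\label{eq:s1}
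F_n(x,y)=\E[v_m(Z_l);\tau>l]+O(T\psi(r)).
\end{equation}

The function $v$ satisfies $|v_t|\le1$ and $\partial_tv_t=\frac12v_t''$. By \eqref{eq:gauss},
$$
|v_t^{(i)}(z)|\le C\big(\sqrt n+\big|y-|z|\big|\big)^{-i},\quad 1\le i\le4,\ t\in[n/2,n].
$$
For $z\ge0$ write $s_z=\sqrt n+|y-z|$. Then, for all $\xi\in\R$ and $t\in[n/2,n]$,
\begin{equation}\label{eq:taylor}
\left|v_t(z+\xi)-v_t(z)-\xi v_t'(z)-\frac{\xi^2}2v_t''(z)\right|
\le C\min\left\{\frac{\xi^2}{s_z^2},\frac{|\xi|^3}{s_z^3}\right\}.
\end{equation}
Indeed, for $|\xi|\le s_z/2$ this is Taylor's formula, and for $|\xi|>s_z/2$ each of the four terms is at most $C\xi^2/s_z^2$. For $t\in[n/2,n-1]$ the heat equation gives
$$
|v_{t+1}(z)-v_t(z)-\tfrac12v_t''(z)|\le Cs_z^{-4}\le C\psi(s_z).
$$
Taking $\xi=X$ in \eqref{eq:taylor} and averaging, we conclude that
$$
e_k(z):=\E v_{n-k-1}(z+X)-v_{n-k}(z)=O(\psi(s_z)),\quad 0\le k<l,\ z\ge0.
$$
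We sum these increments along the path and use Lemma~\ref{lem:avg}:
$$
\E v_{n-\tau\wedge l}(Z_{\tau\wedge l})-v_n(x)=\sum_{k=0}^{l-1}\E[e_k(Z_k);\tau>k]=O(T\psi(r)).
$$
Since $v_t$ is odd, this and \eqref{eq:s1} yield
\begin{equation}\label{eq:s2}
F_n(x,y)=G_n(x,y)+\E[v_{n-\tau}(\chi);\tau\le l]+O(T\psi(r)).
\end{equation}

It remains to identify the middle term. As $x\le\sqrt n$, we have $r/2\le s_0\le2r$. Furthermore, $v_t(0)=v_t''(0)=0$ and $v_t'(0)=2\ph_t(y)$. Using \eqref{eq:taylor} at $z=0$, the bound $\chi\le|X_\tau|$ and Wald's identity, we get
$$
\E\big[|v_{n-\tau}(\chi)-2\chi\ph_{n-\tau}(y)|;\tau\le l\big]
\le C\,\E\sum_{k=1}^{\tau\wedge l}\min\left\{\frac{X_k^2}{s_0^2},\frac{|X_k|^3}{s_0^3}\right\}
\le CT\psi(r).
$$
By \eqref{eq:gauss}, $|\ph_{n-k}(y)-\ph_n(y)|\le Ck/r^3$ for $k\le l$. By \eqref{eq:late},
$$
\E[\tau\chi;\tau\le l]=\sum_{k=0}^{l-1}\E[\chi;k<\tau\le l]\le64bT.
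$$
So replacing $\ph_{n-\tau}(y)$ by $\ph_n(y)$ costs $O(bT/r^3)$. Next, \eqref{eq:late} gives
$$
\ph_n(y)\,\E[\chi;l<\tau\le n]\le C\frac n{r^3}\,b\,p_l\le C\frac{bT}{r^3}.
$$
Finally, by Lemma~\ref{lem:over}, \eqref{eq:gauss} and \eqref{eq:Tlow},
$$
\rho_n(x)|\ph_n(y)-\ph_n(x+y)|\le Cb\frac{x\sqrt n}{r^3}\le C\frac{bT}{r^3}.
$$
Since $b/r^3\le\psi(r)$, the middle term in \eqref{eq:s2} equals $2\rho_n(x)\ph_n(x+y)+O(T\psi(r))$. This proves \eqref{eq:main1}.

Now let $L_n\le1/24$ and let $x\ge0$ be arbitrary. By the Markov property, \eqref{eq:rho} and Lemma~\ref{lem:T},
\begin{equation}\label{eq:rhodiff}
\begin{split}
\rho(x)-\rho_n(x)&=\E[\rho(Z_n);\tau>n]\le64b\left(p_n+\frac{V_n(x)}{\sqrt n}\right)\\
&\le128L_n\frac{dT}n\le CL_nV(x).
\end{split}
\end{equation}
By \eqref{eq:gauss}, $\ph_n(x+y)\le Cn^{3/2}/(dr^3)$. Hence $(\rho(x)-\rho_n(x))\ph_n(x+y)\le CbT/r^3$, and we may replace $\rho_n$ by $\rho$ in \eqref{eq:main1}. Since $T\le14nV(x)/d$ by \eqref{eq:Tp}, we arrive at \eqref{eq:main2}. The proof of Theorem~\ref{thm:main} is complete.

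\begin{proof}[Proof of Corollary~\ref{cor:linear}]
Put $a=24\beta_3$ and $Q=\beta_3V(x)/(d\sqrt n)$. If $\sqrt n\ge a$, then $L_n\le1/24$ and the right hand side of \eqref{eq:main2} is at most $A_1Q$. In addition,
$$
\rho(x)|\ph_n(x+y)-\ph_n(y)|\le64\beta_3\min\left\{\frac xn,\frac1{\sqrt n}\right\}\le128Q.
$$
If $\sqrt n<a$, we bound the three terms in \eqref{eq:linear} separately. By \eqref{eq:Tup}, $F_n(x,y)\le T/n\le336Q$. Next, $G_n(x,y)\le\min\{1,x/\sqrt n\}\le2x/d\le48Q$. Finally, $\rho(x)d\le64\beta_3x+a\rho(x)\le64\beta_3V(x)$, so that $2\rho(x)\ph_n(y)\le\rho(x)/\sqrt n\le64Q$.
\end{proof}

\section{Proofs of Theorem~\ref{thm:cond} and Corollary~\ref{cor:h}}
If $L_n>1/24$, then \eqref{eq:cond1} and Corollary~\ref{cor:h} are trivial. So we assume in this section that $L_n\le1/24$, which forces $\sqrt n\ge9$. Then \eqref{eq:cond1} is a consequence of \eqref{eq:cond2}.

Put $q_t(x,z)=-\partial_zg_t(x,z)$. Then $q_t(x,0)=0$, and
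$$
xq_t(x,z)=\pi_t(x,z):=\ph_t(z-x)-\ph_t(z+x)
$$
is the transition density of the killed Brownian motion. For $t\in[n/3,n]$ and $z\ge0$,
\begin{equation}\label{eq:q}
|q_t(x,z)|+\sqrt n\,|\partial_zq_t(x,z)|\le\frac C{d\sqrt n}\left(1+\frac{|z-x|}{\sqrt n}\right)^{-5}.
\end{equation}
This follows from \eqref{eq:gauss}, applied to the integral defining $g_t$ when $x\le\sqrt n$ and to $\pi_t(x,z)/x$ when $x>\sqrt n$. Clearly, $g_n(x,0)\ge c/d$. Integrating \eqref{eq:q}, we find that
\begin{equation}\label{eq:R}
1-R_n(x,y)\le C\frac y{\sqrt n},\qquad R_n(x,y)\le C\left(1+\frac{(y-x)^+}{\sqrt n}\right)^{-3}.
\end{equation}

Let $\Gamma=V_n(x)$ if $x\le\sqrt n$ and $\Gamma=x$ otherwise. By \eqref{eq:rhodiff} in the first case and by \eqref{eq:rho} in the second,
\begin{equation}\label{eq:Gamma}
0\le V(x)-\Gamma\le CL_nV(x).
\end{equation}

\begin{lemma}\label{lem:prop}
For $n/3\le k\le n$ and all $x,y\ge0$,
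$$
|F_k(x,y)-\Gamma g_k(x,y)|\le CT\psi(r).
$$
\end{lemma}
\begin{proof}
For $x>\sqrt n$ this is Lemma~\ref{lem:rough}, because $T\ge n/2$. For $x\le\sqrt n$ we have $\Gamma g_k=G_k+\rho_n(x)g_k$, and we apply \eqref{eq:main1} at time $k$. By \eqref{eq:late},
$$
(\rho_n(x)-\rho_k(x))\ph_k(x+y)\le Cbp_k\,n/r^3\le CT\psi(r).
$$
By \eqref{eq:gauss} and \eqref{eq:Tlow},
$$
\rho_n(x)|g_k(x,y)-2\ph_k(x+y)|\le Cb\,x\sqrt n/r^3\le CT\psi(r).
$$
These bounds give the claim.
\end{proof}

Taking $k=n$ and $y=0$, we get
\begin{equation}\label{eq:pn}
|p_n-\Gamma g_n(x,0)|\le CT\psi(d).
\end{equation}
By \eqref{eq:Tp}, $T\psi(d)\le L_nT/n\le CL_nV(x)g_n(x,0)$. Together with \eqref{eq:Gamma}, this proves \eqref{eq:cond3}.

Next we note that $\psi(d)R_n(x,y)\le C\psi(r)$. For $y\le x$ this holds because $r\le d$. For $y>x$ it follows from \eqref{eq:R}, because $\psi(\sqrt n)(\sqrt n/r)^3=b/r^3$. Therefore Lemma~\ref{lem:prop} and \eqref{eq:pn} give
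$$
|F_n(x,y)-p_nR_n(x,y)|\le CT\psi(r).
$$
Dividing by $p_n\ge T/(196n)$, we obtain \eqref{eq:cond2} for $y\ge\sqrt n$.

The case $y=0$ is trivial, so let $0<y<\sqrt n$. Then $r\le2d$. As before, put $l=\lfloor n/2\rfloor$ and $m=n-l$. We reverse the last $m$ steps by setting $\hat S_j=S_{n-j}-S_n$ for $0\le j\le m$, and we continue $\hat S$ with independent steps. This is a walk with increments distributed as $-X$. It is independent of $S_1,\ldots,S_l$ and has the same function $\beta$. We mark its characteristics with a hat. Since $Z_{n-j}=Z_n+\hat S_j$,
$$
\{Z_n<y,\tau>n\}=\{Z_l\in I,\tau>l\},\quad\text{where } I=\{w+\hat S_m:0<w<y,\ \hat\tau_w>m\}.
$$
The set $I$ is empty unless $\hat\tau_y>m$. On that event it is an open interval in $(0,\infty)$ of length at most $\sqrt n$, with right endpoint $y+\hat S_m$. We condition on $\hat S$ and apply Lemma~\ref{lem:prop} with $k=l$ at both endpoints of $I$; by continuity the lemma also holds for right limits in $y$. This gives
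\begin{multline}\label{eq:rev}
\left|\pr(Z_n<y,\tau>n)-\Gamma\int_0^y\E[q_l(x,w+\hat S_m);\hat\tau_w>m]\,dw\right|\\
\le CT\,\E\big[\psi(\sqrt n+|y+\hat S_m-x|);\hat\tau_y>m\big].
\end{multline}
By \eqref{eq:Tp} and Lemma~\ref{lem:over}, $\E[\hat\tau_y\wedge n]\le14\sqrt n(y+64b)$. Applying Lemma~\ref{lem:avg} to $\hat S$, with the roles of $x$ and $y$ exchanged, we see that the right hand side of \eqref{eq:rev} is at most $CT\psi(r)(y+b)/\sqrt n$.

Since $q_l(x,0)=0$,
$$
\E[q_l(x,w+\hat S_m);\hat\tau_w>m]=\int_0^\infty\partial_zq_l(x,z)\hat F_m(w,z)\,dz.
$$
If $\hat F_m$ is replaced by $G_m$, then integration by parts and the Chapman-Kolmogorov equation turn the right hand side into
$$
\int_0^\infty q_l(x,z)\pi_m(z,w)\,dz=q_n(x,w).
$$
For $w\le\sqrt n$, Lemma~\ref{lem:rough} gives
$$
|\hat F_m(w,z)-G_m(w,z)|\le Cn\psi(\sqrt n+z)\le Cn\psi(d)\left(1+\frac{|z-x|}{\sqrt n}\right)^3.
$$
By \eqref{eq:q}, the error of the replacement is thus at most $C\sqrt n\,\psi(d)/d$. We integrate over $w\in(0,y)$ and use $\Gamma\le V_n(x)\le dT/n$. Then \eqref{eq:rev} becomes
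$$
\big|\pr(Z_n<y,\tau>n)-\Gamma g_n(x,0)(1-R_n(x,y))\big|\le CT\psi(r)\frac{y+b}{\sqrt n}.
$$
By \eqref{eq:pn} and \eqref{eq:R}, the same bound holds with $p_n$ in place of $\Gamma g_n(x,0)$. Dividing by $p_n\ge T/(196n)$, we obtain \eqref{eq:cond2} for $y<\sqrt n$. Theorem~\ref{thm:cond} is proved.

\begin{proof}[Proof of Corollary~\ref{cor:h}]
Since $V(z)=z+\rho(z)$, the bound \eqref{eq:rhodiff} gives
$$
V(x)\pr^{(h)}(Z_n\ge y)=yF_n(x,y)+\int_y^\infty F_n(x,z)\,dz+O(L_nV(x)).
$$
By Lemma~\ref{lem:prop}, $|F_n(x,z)-\Gamma g_n(x,z)|\le CTL_n(\sqrt n+|z-x|)^{-2}$. As $y\le x+|y-x|$, replacing $F_n$ by $\Gamma g_n$ costs at most $CL_ndT/n$, which is $O(L_nV(x))$ by \eqref{eq:Tp}. The variable $Y_n^x$ has the density $zq_n(x,z)$, and so
$$
yg_n(x,y)+\int_y^\infty g_n(x,z)\,dz=\pr(Y_n^x\ge y).
$$
An application of \eqref{eq:Gamma} finishes the proof.
\end{proof}

\section{Optimality of the bounds}\label{sec:opt}
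We first show that no continuous approximation can do better than \eqref{eq:linear} and \eqref{eq:cond1}.

\begin{lemma}\label{lem:opt1}
Let $\lambda\ge1$, $\pr(X=\lambda)=\pr(X=-\lambda)=1/(2\lambda^2)$ and $\pr(X=0)=1-\lambda^{-2}$, so that $\beta_3=\lambda$. For all $x\ge0$, all $n\ge4\lambda^2$ and every continuous function $f$,
$$
\sup_{y\ge0}|F_n(x,y)-f(y)|\ge\frac{\beta_3\,\pr(\tau_x>n)}{164\sqrt n}\ge\frac{\beta_3V(x)}{2460\sqrt n(x+\sqrt n)}.
$$
\end{lemma}
\begin{proof}
Here $L_n\le1/2$. By Chebyshev's inequality and \eqref{eq:Tp},
$$
\pr(|S_n|>20\sqrt n,\tau>n)\le\frac{T}{400n}\le\frac{p_n}2.
$$
The interval $[-20\sqrt n,20\sqrt n]$ contains at most $41\sqrt n/\lambda$ multiples of $\lambda$. Hence $F_n(x,\cdot)$ has a jump of size at least $\lambda p_n/(82\sqrt n)$, which gives the first inequality. Since $\chi\le\lambda$, Lemma~\ref{lem:T} gives $V(x)\le V_n(x)+\lambda p_n\le15dp_n$, which gives the second.
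\end{proof}

The behaviour for large $y$ is governed by a single big jump.

\begin{lemma}\label{lem:opt2}
For every distribution with $\E X=0$ and $\E X^2=1$, all $x\ge0$ and all $y\ge2\sqrt n$,
$$
F_n(x,y)\ge\tfrac34\,\E[\tau_x\wedge n]\,\pr(X\ge2y).
$$
\end{lemma}
\begin{proof}
For $1\le k\le n$ consider the event that $\tau\ge k$, $X_k\ge2y$ and $|S_j-S_k|<y$ for all $j\in[k,n]$. These events are disjoint, since $k$ is the last index with $X_k\ge2y$. Each of them is contained in $\{Z_n\ge y,\tau>n\}$. By Kolmogorov's inequality, the $k$-th event has probability at least $\frac34p_{k-1}\pr(X\ge2y)$.
\end{proof}

Fix $n$ and $x$. For large $y$, let $X$ be symmetric, with atoms of mass $y^{-3}$ at $\pm2y$ and the remaining mass in $[-1,1]$. Then $\beta_3\le17$, and the Gaussian terms in \eqref{eq:main1} are $o(y^{-3})$ as $y\to\infty$. By Lemma~\ref{lem:opt2}, the two sides of \eqref{eq:main1} then agree up to an absolute factor.

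\begin{remark}
The moment conditions for slower rates are exact as well. Let $0<\delta<1$. The left hand side of \eqref{eq:cond1} is $O(n^{-\delta/2})$ if and only if $\E[X^2;|X|>u]=O(u^{-\delta})$, where the implied constants may now depend on the distribution. Sufficiency follows from $\beta(s)=\int_0^s\E[X^2;|X|>u]\,du$. For necessity, let $x\to\infty$ with $y-x$ fixed. This gives $\sup_u|\pr(S_n\le u\sqrt n)-\Phi(u)|=O(n^{-\delta/2})$, which is equivalent to the stated condition by Ibragimov's theorem~\cite{Ibr}.
\hfill$\diamond$
\end{remark}

\begin{remark}
Unlike \eqref{eq:Bik}, Theorem~\ref{thm:main} has no direct analogue for independent increments with different distributions. For the approximation without correction this phenomenon goes back to Arak and Nevzorov~\cite{AN}. Take $x=1$, $y=0$, and $N$ symmetric steps $\pm N^{-1/2}$ followed by one symmetric step $\pm\varepsilon$. By Donsker's theorem, as $N\to\infty$ the survival probability tends to
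$$
G_1(1,0)-\frac12\int_0^\varepsilon\pi_1(1,w)\,dw=G_1(1,0)-\frac12\ph_1(1)\varepsilon^2+O(\varepsilon^3).
$$
The Brownian approximation is $G_{1+\varepsilon^2}(1,0)=G_1(1,0)-\ph_1(1)\varepsilon^2+O(\varepsilon^4)$. In the limit, the mean overshoot before the final time and the sum of the third absolute moments are both $O(\varepsilon^3)$. So the error, even after the correction, has order $\varepsilon^2$ and is not bounded by a multiple of the Lyapunov fraction.
\hfill$\diamond$
\end{remark}

\begin{thebibliography}{99}
\bibitem{Al} A.~K. Aleshkyavichene.
Nonuniform estimate of the speed of convergence of the distribution of the maximum of sums of independent random variables.
\emph{Litovsk. Mat. Sb.}, 13, 1973.

\bibitem{AN} T.~V. Arak and V.~B. Nevzorov.
Some estimates for the maximum cumulative sum of independent random variables.
\emph{Theory Probab. Appl.}, 18:384--387, 1973.

\bibitem{Bikelis} A.~Bikelis.
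Estimates of the remainder term in the central limit theorem.
\emph{Litovsk. Mat. Sb.}, 6:323--346, 1966.

\bibitem{CS} L.~H.~Y. Chen and Q.-M. Shao.
A non-uniform Berry-Esseen bound via Stein's method.
\emph{Probab. Theory Related Fields}, 120:236--254, 2001.

\bibitem{DTW24} D.~Denisov, A.~Tarasov and V.~Wachtel.
Berry-Esseen inequality for random walks conditioned to stay positive.
arXiv:2412.08502, 2024.

\bibitem{DTW26} D.~Denisov, A.~Tarasov and V.~Wachtel.
Corrected diffusion approximation for random walks conditioned to stay positive.
arXiv:2602.18120, 2026.

\bibitem{GX} I.~Grama and H.~Xiao.
Gaussian heat kernel asymptotics for conditioned random walks.
arXiv:2412.08932, 2024.

\bibitem{HS} W.~Hong and M.~Sun.
Berry-Esseen theorem for random walks conditioned to stay positive.
\emph{Electron. Commun. Probab.}, 29, 2024.

\bibitem{Ibr} I.~A. Ibragimov.
On the accuracy of Gaussian approximation to the distribution functions of sums of independent variables.
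\emph{Theory Probab. Appl.}, 11:559--579, 1966.

\bibitem{Mog} A.~A. Mogulskii.
Absolute estimates for moments of certain boundary functionals.
\emph{Theory Probab. Appl.}, 18:340--347, 1974.

\bibitem{Nagaev} S.~V. Nagaev.
On the speed of convergence of the distribution of maximum sums of independent random variables.
\emph{Theory Probab. Appl.}, 15:309--314, 1970.

\bibitem{Sakh} A.~I. Sakhanenko.
On the speed of convergence in a boundary problem.
\emph{Theory Probab. Appl.}, 19, 1974.

\bibitem{SY} D.~Siegmund and Y.-S. Yuh.
Brownian approximations to first passage probabilities.
\emph{Z. Wahrsch. Verw. Gebiete}, 59:239--248, 1982.

\bibitem{Tar} A.~Tarasov.
Asymptotic expansions for random walks conditioned to stay positive with arbitrary endpoints.
arXiv:2610.33612, 2026.
\end{thebibliography}
\end{document}
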